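# Fourvolution orbifolds of lattice vertex operator algebras: a counterexample and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a rootless even lattice and $g$ an isometry with $g^2=-1$. The main theorem of Chen and Lam (arXiv:2103.07035) states that $\operatorname{Aut}(V_L^{\hat g})\cong N_{\operatorname{Aut}(V_L)}(\langle\hat g\rangle)/\langle\hat g\rangle$ unless $L\cong\sqrt2E_8$ or $BW_{16}$. This statement cannot be given a simpler proof, because it is false. We give an elementary counterexample of rank two. We then prove a corrected theorem, which decides for every pair $(L,g)$ whether the isomorphism holds and, apart from explicit exceptions in ranks 8 and 16, computes the index by which it fails.

## 1. Introduction

Throughout, $L$ is a positive definite even lattice of rank $n>0$. For a set $C$ of vectors, $C(2)$ denotes its vectors of norm $(x|x)=2$. We assume that $L$ is *rootless*, meaning $L(2)=\emptyset$, and that $g\in O(L)$ is a *fourvolution*, meaning $g^2=-1$.

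Let $\hat g$ be a lift of $g$ to the lattice vertex operator algebra (VOA) $V=V_L$. Put

$$\theta=\hat g^2,\qquad V^j=\{v\in V:\hat gv=i^jv\},\qquad U=V^0,\qquad V^+=V^0\oplus V^2 .$$

Write $\bar g=\hat g|_{V^+}$ and

$$H=N_{\operatorname{Aut}V}(\langle\hat g\rangle)/\langle\hat g\rangle,\qquad K=C_{\operatorname{Aut}V^+}(\bar g)/\langle\bar g\rangle .$$

Restriction gives inclusions $H\le K\le\operatorname{Aut}U$, and $H$ and $K$ are finite (Section 3). So $\operatorname{Aut}U$ is abstractly isomorphic to $H$ or $K$ only if it equals that subgroup.

### Previous results

Shimakura [Sh] determined $\operatorname{Aut}V^+$ from the orbit of the module $V^-=V^1\oplus V^3$. Lam and Shimakura [LS] extended this method to fixed-point-free isometries of odd prime order. For fourvolutions, Chen and Lam [CL1] state the following, where $B=BW_{16}$ is the Barnes–Wall lattice.

* **(A)** $\operatorname{Aut}U\cong H$ unless $L\cong\sqrt2E_8$ or $B$. This is their main result, [CL1, Theorem 4.4].
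* **(B)** $\operatorname{Aut}U\cong K$ in all cases [CL1, Theorem 4.1 and Proposition 4.6].

Their later paper [CL2] gives a different argument, for isometries all of whose nontrivial powers are fixed-point free. I refer to the arXiv versions of both papers.

### What is new

Statement (A) fails in every even rank, and (B) fails for certain pairs of rank 16. Two definitions are needed to correct them.

A *frame coset* is a coset $C\in L^*/L$ containing vectors $\pm\alpha_1,\dots,\pm\alpha_n$ with $(\alpha_k|\alpha_l)=2\delta_{kl}$. Let $f=f(L,g)$ be the number of $g$-invariant frame cosets.

For $u\in B$ with $(u|u)\equiv2\pmod4$, put $B_u=\{x\in B:(x|u)\in2\mathbb Z\}$. This lattice has index 2 in $B$ and determinant $2^{10}$. Call $(L,g)$ *special* if, up to isometry, $L$ is $B$ or some $B_u$, and $g$ is the restriction of a fourvolution of $B$ satisfying $(1-g)B=2B^*$. Such a fourvolution preserves every $B_u$, since $gu-u\in2B^*$.

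**Theorem.** *Let $L$ be a rootless even lattice and $g$ a fourvolution of $L$.*

1. *If $L\not\cong\sqrt2E_8,B$ and $(L,g)$ is not special, then $[\operatorname{Aut}U:H]=1+f$.*
2. *$\operatorname{Aut}U=H$ if and only if $f=0$ and $(L,g)$ is not special.*
3. *$\operatorname{Aut}U=K$ if and only if $(L,g)$ is not special.*

Thus the conclusions of (A) and (B) are proved in exactly the cases where they are true.

The missing automorphisms have a simple source. A $g$-invariant frame coset gives a larger lattice VOA in which $\theta$ is inner, and a suitable square root of $\theta$ preserves $U$ (Section 4). The upper bound in Section 5 follows the orbit method of [Sh, LS, CL1].

We use no result of [CL1] or [CL2]. We also avoid binary codes, the explicit triality formula and the generation theorem for $\operatorname{Aut}V^+$, which appear in [CL1]. Section 6, which shows that special pairs really are exceptions, uses one known automorphism of $V_B^+$.

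## 2. A counterexample to (A)

Let $A_1=\mathbb Z\alpha$ with $(\alpha|\alpha)=2$. The weight-one space of $V_{A_1}$ is $\mathfrak{sl}_2$, with standard basis $E=e^\alpha$, $\alpha=\alpha(-1)\mathbf 1$ and $F\in\mathbb Ce^{-\alpha}$. Put $X=E+F$ and

$$a=\exp\left(\tfrac{\pi i}2\alpha_{(0)}\right),\qquad r=\exp\left(\tfrac{\pi i}4X_{(0)}\right),\qquad b=r^2 .$$

In $\operatorname{Aut}V_{A_1}=SO_3(\mathbb C)$, the element $a$ is a half turn and $r$ is a quarter turn about a perpendicular axis. We have

$$a^2=b^2=1,\qquad ab=ba,\qquad rar^{-1}=ba,\qquad r\alpha=-i(E-F),\qquad b\alpha=-\alpha .$$

On $V_{A_1}\otimes V_{A_1}=V_{\mathbb Z\alpha_1\oplus\mathbb Z\alpha_2}$ define

$$z=a\otimes a,\qquad \hat g(v\otimes w)=bw\otimes v,\qquad \rho=r\otimes r .$$

The fixed algebra of $z$ is $V_L$, where

$$L=\mathbb Z(\alpha_1+\alpha_2)\oplus\mathbb Z(\alpha_1-\alpha_2).$$

This lattice has Gram matrix $\operatorname{diag}(4,4)$, so it is rootless. The automorphism $\hat g$ commutes with $z$ and lifts the fourvolution $\alpha_1\mapsto\alpha_2\mapsto-\alpha_1$. Hence $U$ is the fixed algebra of $\langle z,\hat g\rangle$. Since $\hat g^2=b\otimes b$,

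$$\rho\hat g\rho^{-1}=\hat g,\qquad \rho z\rho^{-1}=\hat g^2z .$$

So $\rho$ normalizes $\langle z,\hat g\rangle$ and restricts to an automorphism of $U$.

Every automorphism of $V_L$ preserves the Heisenberg subalgebra $M(1)$, because $M(1)$ is generated by $(V_L)_1$. With $D=L(-1)$, the vector

$$v=D\alpha\otimes\alpha-\alpha\otimes D\alpha$$

lies in $U\cap M(1)$. The component of $\rho v$ of lattice degree $\alpha_1+\alpha_2$ is $E\otimes DE-DE\otimes E\neq0$, so $\rho v\notin M(1)$. Therefore $\rho|_U\notin H$, and **(A) is false**.

The example also contradicts the main result of [CL2], whose exceptional lattices all have rank at least 8.

**The gap in [CL1].** The proof of Theorem 4.4 there obtains $V_L^-\circ\sigma\cong V_{\lambda+L}^{\varepsilon}$ for some sign $\varepsilon$. It then asserts that $\sigma\sigma_\lambda^{-1}$ stabilizes $V_L^-$, where $\sigma_\lambda$ is a triality automorphism. But this $\sigma_\lambda$ takes $V_L^-$ to $V_{\lambda+L}^+$, so the argument excludes only $\varepsilon=+$. The automorphism $\rho$ has $\varepsilon=-$.

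## 3. Standard tools

For a module $W$ and an automorphism $\sigma$, let $W\circ\sigma$ be the module with vertex operators $Y_W(\sigma v,\cdot)$. This operation preserves characters and commutes with fusion products and with taking the contragredient $W'$. A numerical subscript, as in $W_1$, denotes a weight space.

**(T1) Lifts** [FLM, DN]. Let $N$ be an even lattice and $\mathfrak h=\mathbb C\otimes N\subset(V_N)_1$. A *lift* of $h\in O(N)$ is an automorphism $\hat h$ of $V_N$ acting as $h$ on $\mathfrak h$. Lifts exist and map $\mathbb Ce^\alpha$ to $\mathbb Ce^{h\alpha}$. The lifts of $1$ are the maps $\exp x_{(0)}$ with $x\in\mathfrak h$, and they form the *torus* $\operatorname{Hom}(N,\mathbb C^*)$. If $N$ is rootless, every automorphism is a lift.

The identity

$$\exp(x_{(0)})\,\hat h\,\exp(-x_{(0)})=\exp\big(((1-h)x)_{(0)}\big)\,\hat h$$

shows that *if $1-h$ is invertible, all lifts of $h$ are conjugate under the torus*. So the choice of $\hat g$ is immaterial. Also, every lift of $-1$ is conjugate to the standard involution, and hence $\hat g^4=1$.

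A torus element normalizing $\langle\hat g\rangle$ is a character of the finite group $L/(1-g)L$. Since $O(L)$ is finite, so is $H$. The group $K$ is finite because $\operatorname{Aut}V^+$ is finite [Sh].

**(T2) Eigenspaces.** Let $A$ be a finite abelian group of automorphisms of a simple VOA $\mathcal V$. Its eigenspaces are pairwise non-isomorphic irreducible $\mathcal V^A$-modules [DM].

For the extensions $U\subset V$, $U\subset V^+$ and $V^+\subset V$, the eigenspaces are simple currents [DJX]. Restriction then identifies $N_{\operatorname{Aut}\mathcal V}(A)/A$ with the group of automorphisms of $\mathcal V^A$ permuting their isomorphism classes [Sh, Theorem 3.3]. Since $V^j\boxtimes V^k\cong V^{j+k}$, for $\sigma\in\operatorname{Aut}U$ we get

$$\sigma\in H\iff V^1\circ\sigma\cong V^1\text{ or }V^3,\qquad\quad \sigma\in K\iff V^2\circ\sigma\cong V^2. \tag{1}$$

**(T3) Irreducible $U$-modules.** The VOA $U$ is rational and $C_2$-cofinite [Mi, CM]. By [DRX, Theorems 3.1–3.3 and 4.4], the following hold.

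* Every irreducible $U$-module $W$ embeds in an irreducible $\hat g^s$-twisted $V$-module $M$ for some $0\le s\le3$. The module $M$ is unique up to conjugation by $\langle\hat g\rangle$.
* If $M\circ\hat g\cong M$, choose $\phi\in GL(M)$ with $\phi Y_M(v,\cdot)\phi^{-1}=Y_M(\hat gv,\cdot)$. The irreducible $U$-submodules of $M$ are the eigenspaces of $\phi$.
* If the $\langle\hat g\rangle$-orbit of $M$ has length $\ell$, then $\operatorname{qdim}_UW=\ell\cdot\operatorname{qdim}_VM$. Here $\operatorname{qdim}_VM=\lim_{q\to1^-}\operatorname{ch}M/\operatorname{ch}V$ and $\operatorname{ch}M=\operatorname{tr}_Mq^{L(0)}$.

**(T4) Modules for $V$** [Do, Le, DL, BK]. For $s=0$, the irreducible modules are the $V_C$ with $C\in L^*/L$. For $s\ne0$, put $h=g^s$. Then $M=S\otimes T$, where $S$ is a twisted Fock space,

$$(\dim T)^2=[L:L\cap(1-h)L^*],$$

and

$$\operatorname{ch}M=\dim T\cdot\begin{cases}q^{n/16}\prod_{k\ge0}(1-q^{k+1/2})^{-n},&s=2,\\[2pt] q^{3n/64}\prod_{k\ge0}(1-q^{k/2+1/4})^{-n/2},&s=1,3.\end{cases}$$

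For $s=2$, consider the twisted group algebra $\mathbb C\{L\}$, in which $e^\alpha e^\beta=(-1)^{(\alpha|\beta)}e^\beta e^\alpha$. The possible $T$ are its irreducible modules on which $e^\alpha$ and $\theta e^\alpha$ act equally for all $\alpha$. The weight-preserving mode of $e^\alpha+\theta e^\alpha$ acts on the top level $T$ as $2^{1-(\alpha|\alpha)}e^\alpha$ [FLM].

**(T5) One fusion rule** [ADL, §3.2 and §5]. Suppose $2L^*\subset L$. Then $x\mapsto(x|x)\bmod\mathbb Z$ is additive on $L^*/L$. So there is a unique coset $\mu+L\in L^*/L$ with

$$(x|x)\equiv(x|\mu)\pmod{\mathbb Z}\qquad\text{for all }x\in L^*.$$

For each irreducible $V^+$-submodule $R$ of an irreducible $\theta$-twisted module, there is a nonzero intertwining operator $R\times R\to V_{\mu+L}$. It is nonzero on every pair of nonzero vectors [ADL, §2.2].

**(T6) Two lattice facts.**

* A rootless even lattice of rank 8 or 16 has determinant greater than $2^6$. Indeed, its center density is at least $\det^{-1/2}$, and Rogers' bound is below $1/8$ in both dimensions [CS, Table 1.2].
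* Up to isometry, $B$ is the only rootless even lattice $P$ of rank 16 and determinant $2^8$ such that $2P^*\subset P$ and all norms in $P^*$ are integers ([Qu, Theorem 4]; see [Sh, Proposition 1.9]).

## 4. Frame cosets give automorphisms

Suppose $C\in L^*/L$ satisfies $C=-C$. If $\alpha\neq\pm\beta$ lie in $C(2)$, then $\alpha\pm\beta$ are nonzero vectors of $L$. Hence $4\pm2(\alpha|\beta)\ge4$, and so $(\alpha|\beta)=0$. Therefore

$$|C(2)|\le2n,\quad\text{with equality if and only if $C$ is a frame coset.}\tag{2}$$

Now let $C\ne L$ be a $g$-invariant coset whose norms are even integers. Then $-C=g^2C=C$, so $N=L\cup C$ is an even lattice. Characters of $L$ extend to $N$, so $\hat g$ extends to a lift of $g$ on $V_N=V\oplus V_C$. We keep the names $\hat g$ and $\theta=\hat g^2$.

Let $z$ act as $1$ on $V$ and as $-1$ on $V_C$. The abelian group $\langle z,\hat g\rangle$ has fixed algebra $U$. Its eigenspaces are the $V^j=V_L^j$ and the spaces $V_C^j=\{v\in V_C:\hat gv=i^jv\}$.

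This group preserves the invariant bilinear form of $V_N$. Also, $\langle\hat g\rangle$ permutes the lines $\mathbb Ce^\alpha$, $\alpha\in C(2)$, freely. Thus

$$(V^j)'\cong V^{-j},\qquad (V_C^j)'\cong V_C^{-j},\qquad \dim(V_C^j)_1=|C(2)|/4.\tag{3}$$

**Proposition 1.** *If $C$ is a $g$-invariant frame coset, then $V^1\circ\sigma\cong V_C^1$ for some $\sigma\in\operatorname{Aut}U$.*

*Proof.* By (2), $(V_N)_1\cong\mathfrak{sl}_2^{\,n}$. Its $\theta$-fixed subspace $\mathfrak x$ has basis $e^{\alpha_k}+\theta e^{\alpha_k}$, $1\le k\le n$. So $\mathfrak x$ is a Cartan subalgebra, it is preserved by $\hat g$, and $z$ acts on it as $-1$. We claim that

$$\theta=\exp y_{(0)}\quad\text{for some }y\in\mathfrak x\text{ with }\hat gy=y .$$

Choose an inner automorphism $\psi$ of $V_N$ with $\psi\mathfrak h=\mathfrak x$. Then $\gamma=\psi^{-1}\hat g\psi$ preserves $\mathfrak h$, so it lifts an isometry $\pi$ of $N$. We have $\pi^2=1$, because $\theta$ is trivial on $\mathfrak x$. Hence $\gamma^2$ is a character of $N$.

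Put $N_-=\{\beta\in N:\pi\beta=-\beta\}$. On $V_{N_-}$, the map $\gamma$ is a lift of $-1$, so its square is trivial by (T1). Thus $\gamma^2$ is a character of the free abelian group $N/N_-$. It follows that $\gamma^2=\exp x_{(0)}$ for some $x\in\mathfrak h$ orthogonal to $N_-$, that is, with $\pi x=x$. Taking $y=\psi x$ proves the claim.

Put $\rho=\exp(\tfrac12y_{(0)})$. Since $\hat gy=y$ and $zy=-y$,

$$\rho\hat g\rho^{-1}=\hat g,\qquad \rho z\rho^{-1}=\rho^2z=\theta z .$$

So $\rho$ preserves $U$. It maps $V^1$, the eigenspace where $z=1$ and $\hat g=i$, onto the eigenspace where $\theta z=1$ and $\hat g=i$. The latter is $V_C^1$. Take $\sigma=\rho^{-1}|_U$. ∎

## 5. The upper bound

**Proposition 2.** *Suppose $(L,g)$ is not special. Let $\sigma\in\operatorname{Aut}U$ and $W=V^1\circ\sigma$. Then $W\boxtimes W\cong V^2$. If moreover $L\not\cong\sqrt2E_8,B$, then $W\cong V_C^1$ or $V_C^3$, where $C$ is $L$ or a $g$-invariant frame coset.*

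*Proof.* The module $W$ inherits the following properties from $V^1$.

* It has integral weights and $\dim W_1=n/2$.
* It has quantum dimension 1 and is not self-dual.
* Its square $W\boxtimes W\cong V^2\circ\sigma$ is irreducible, and all its weights are integers $\ge2$.

Embed $W$ in a $\hat g^s$-twisted module $M$ as in (T3). For $q=e^{-2\pi t}$ and $t\to0^+$, we have the standard asymptotics

$$\prod_{k\ge1}(1-q^k)\sim t^{-1/2}e^{-\pi/(12t)},\qquad \sum_{x\in C}q^{(x|x)/2}\sim t^{-n/2}(\det L)^{-1/2}.$$

They give $\operatorname{qdim}_VV_C=1$. For $s\neq0$ and $h=g^s$, together with (T4) they give

$$(\operatorname{qdim}_VM)^2=\frac{(\dim T)^2\det L}{\det(1-h)}=[(1-h)L^*:L\cap(1-h)L^*].$$

Since $\operatorname{qdim}_UW=1$, (T3) shows that $M\circ\hat g\cong M$, so $W$ is an eigenspace of $\phi$. If $s\ne0$, it also shows that

$$(1-h)L^*\subset L,\qquad \det L=\det(1-h)/(\dim T)^2.\tag{4}$$

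**Case $s=0$.** Here $M=V_C$, where $C$ is $g$-invariant with even norms, and $W=V_C^j$. By (3), $j$ is odd, since $W$ is not self-dual. If $C\neq L$, then (3) gives $|C(2)|=2n$, so $C$ is a frame coset by (2). The vertex operator of $V_{L\cup C}$ gives a nonzero intertwining operator $W\times W\to V^2$. Hence $W\boxtimes W\cong V^2$.

**Case $s$ odd.** Since $W_1\neq0$, we have $1=3n/64+k/4$ for an integer $k\ge0$. This forces $n=16$ and $k=1$.

We may take $\phi=e^{\pm2\pi iL(0)}$, so $W_1=M_1$. Thus $8=8\dim T$. Now (T4) and (4) give $L=(1-h)L^*=(1-g)L^*$ and $\det L=2^8$.

The map $1-g$ doubles norms and has square $-2g$. So the norms in $L^*$ are integers, and $2L^*=(1-g)L\subset L$. By (T6), $L\cong B$ and the pair is special, contrary to hypothesis.

**Case $s=2$.** Now $1\in n/16+\frac12\mathbb Z_{\ge0}$, so $n=8$ or $16$. By (4), $2L^*\subset L$. By (T5), $W\boxtimes W$ embeds in $V_{\mu+L}$, so $\mu+L$ has even norms. This coset is $g$-invariant because it is unique. Since $W\boxtimes W$ has no vectors of weight 0 or 1, there are two possibilities:

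* $\mu\in L$ and $W\boxtimes W\cong V^2$;
* $\mu\notin L$ and, by (3), $(\mu+L)(2)=\emptyset$.

In both, $P=L\cup(\mu+L)$ is a $g$-invariant rootless even lattice with

$$P^*=\{x\in L^*:(x|x)\in\mathbb Z\},\qquad 2P^*\subset P,\qquad \det P=\frac{2^n}{([P:L]\dim T)^2}.\tag{5}$$

This determinant is a power of 4, so $\det P\ge2^8$ by (T6).

*Suppose $n=8$.* Then $P=L$ and $\dim T=1$. Hence $W\boxtimes W\cong V^2$ and $L=2L^*$. So $L/\sqrt2$ is unimodular of rank 8 with no vectors of norm 1, and $L\cong\sqrt2E_8$.

*Suppose $n=16$ and $P=L$.* Then $W\boxtimes W\cong V^2$. So $M$ contains both $W$ and $V^2\boxtimes W\cong V^3\circ\sigma$. These are non-isomorphic, and each has an 8-dimensional weight-one space. Since $M_1=T$, we get $\dim T\ge16$. Thus $\det L=2^8$, and $L\cong B$ by (T6).

*Suppose $n=16$ and $P\ne L$.* Then (5) gives $\dim T\le8$, while $W_1\subset T$ has dimension 8. So $T=W_1$ and $\det P=2^8$, and we may identify $P$ with $B$. Choose $v\in L^*\setminus B^*$ and put $u=2v\in L$. By (5), $(v|v)\in\frac12+\mathbb Z$. Hence $(u|u)\equiv2\pmod 4$ and $L=B_u$.

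The operator $\phi$ is scalar on $T=W_1$. By (T4), $e^\alpha$ and $\hat ge^\alpha$ therefore act equally on $T$. So $e^{(1-g)\alpha}$ acts as a scalar, and the commutation relation gives $(1-g)L\subset2L^*$.

Put $\delta=(1-g)/2$. It halves norms, so all norms in $\delta B$ are integers. Its adjoint is $g\delta$. Using (5), then adjoints, then (5) again, we get

$$\delta L\subset L^*\ \Longrightarrow\ \delta L\subset B^*\ \Longrightarrow\ \delta B\subset L^*\ \Longrightarrow\ \delta B\subset B^*.$$

Both $\delta B$ and $B^*$ have determinant $2^{-8}$, so they are equal. Thus the pair is special, contrary to hypothesis. ∎

## 6. Special pairs

Special pairs exist. The kernel of the action of $O(B)$ on $B^*/B$ is an extraspecial group $2^{1+8}_+$ with center $\{\pm1\}$ [Gr]. Any element $g$ of order 4 in it is a fourvolution with $(1-g)B^*\subset B$. Comparing determinants gives equality, and applying $1-g$ gives $2B^*=(1-g)B$.

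We use one further known fact: some automorphism of $V_B^+$ takes $V_B^-$ to a module of twisted type [Sh, Introduction and §4]. That module must be the integral-weight part $M^+$ of an irreducible $\theta$-twisted module $M=S\otimes T$.

The group $\operatorname{Hom}(B,\pm1)$ permutes the possible $T$ transitively, because they are determined by their central characters. Hence, for every such $M$, the $V_B^+$-module

$$\tilde V=V_B^+\oplus M^+$$

has a VOA structure isomorphic to $V_B$, with $\tilde V_1=T$. Let $\tilde\theta$ act as $1$ on $V_B^+$ and as $-1$ on $M^+$.

**Proposition 3.** *If $(L,g)$ is special, then $\operatorname{Aut}U\ne K$.*

*Proof.* We choose $T$ so that $\bar g$ extends to a torus element of $\tilde V$, and then apply (T1) in $\tilde V$.

Take $\hat g$ to be induced by an automorphism of the group $\hat B=\{\pm e^\alpha:\alpha\in B\}$. Since $(1-g)B=2B^*$, the map $a\mapsto\hat g(a)a^{-1}$ takes central values, so it is a homomorphism. Its image $Z$ does not contain $-1$, because $1-g$ is injective. Let $T$ be an irreducible representation of the finite group $\hat B/Z$ in which $-1$ acts as $-1$. Then $a$, $\hat g(a)$ and $\theta(a)$ act equally on $T$. Form $M$ and $\tilde V$ from this $T$.

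The operator $g\otimes1$ on $M=S\otimes T$ implements $\hat g$. By (T2) and Schur's lemma, $\hat g|_{V_B^+}$ extends to an automorphism $\tilde g$ of $\tilde V$ that is scalar on $T$. The scalar is $\pm1$, since $\tilde g$ preserves the invariant form. Multiplying by $\tilde\theta$ if necessary, we make it $1$. Then $\tilde g$ lies in the torus of $\tilde V$. Since $V_B^+$ and $T$ generate $\tilde V$, we also have $\tilde g^2=1$.

Next we find an automorphism $\eta$ of $\tilde V$ of finite order such that

$$\eta\tilde g=\tilde g\eta,\qquad \tilde V^\eta=V_L^+,\qquad 1-\eta\text{ is invertible on }T.\tag{6}$$

If $L=B$, take $\eta=\tilde\theta$.

If $L=B_u$, consider the involution $(-1)^{(u|\cdot)}$ of $V_B^+$. It commutes with $\hat g$, has fixed algebra $V_L^+$, and is implemented on $M$ by $1\otimes e^u$. So it extends to an automorphism $\eta$ of $\tilde V$ acting on $T$ as a multiple of $e^u$.

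By (T4), $\eta|_T$ is a multiple of the weight-preserving mode of $e^u+\theta e^u$. This vector is primary of *odd* weight $(u|u)/2$, so that mode is skew-adjoint for the invariant form. Thus $\eta|_T$ is both orthogonal and skew-adjoint, and its square is $-1$. Checking on $V_B^+$ and $T$, we find $\eta^2=\tilde\theta$ and $\eta\tilde g=\tilde g\eta$. This gives (6).

In both cases, $\eta$ and $\tilde g\eta$ lift the same fixed-point-free isometry. By (T1), some torus element $\tau$ of $\tilde V$ satisfies

$$\tau\eta\tau^{-1}=\tilde g\eta,\qquad \tau\tilde g\tau^{-1}=\tilde g .$$

So $\tau$ preserves $U=\tilde V^{\langle\eta,\tilde g\rangle}$. It maps $V^2$, the eigenspace where $(\eta,\tilde g)=(1,-1)$, onto the eigenspace where $(\eta,\tilde g)=(-1,-1)$. These are non-isomorphic $U$-modules by (T2). By (1), $\tau|_U\notin K$. ∎

## 7. Proof of the Theorem

**Part 1.** The group $\operatorname{Aut}U$ acts on unordered pairs $\{W,W'\}$ of isomorphism classes of irreducible modules. By (1), the stabilizer of $\{V^1,V^3\}$ is $H$. By Propositions 1 and 2, its orbit consists of the pairs $\{V_C^1,V_C^3\}$, where $C$ is $L$ or a $g$-invariant frame coset. These $1+f$ pairs are distinct by (T3).

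**Part 3.** If $(L,g)$ is not special, Proposition 2 gives $V^2\circ\sigma\cong V^2$ for every $\sigma$. Hence $\operatorname{Aut}U=K$ by (1). The converse is Proposition 3.

**Part 2.** If $f>0$ or $(L,g)$ is special, then $\operatorname{Aut}U\ne H$ by Proposition 1 or 3. The converse follows from Part 1 once we know that $f>0$ for $L=\sqrt2E_8$ and $L=B$.

For both lattices, $L^*/L$ is an elementary abelian 2-group with 135 nonzero cosets of even norm. The number $|L^*(2)|$ is $2160$ and $4320$ respectively [CS, Chapter 4], which equals $135\cdot2n$ in both cases. By (2), there are exactly 135 frame cosets. As 135 is odd, the 2-group $\langle g\rangle$ fixes one of them. ∎

**Counterexamples in every even rank.** Let $n$ be even and $(\alpha_k|\alpha_l)=2\delta_{kl}$. Put

$$L=\Big\{\sum c_k\alpha_k: c_k\in\mathbb Z,\ \sum c_k\text{ even}\Big\}\cong\sqrt2D_n,\qquad g:\alpha_{2k-1}\mapsto\alpha_{2k}\mapsto-\alpha_{2k-1}.$$

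This lattice is rootless of determinant $2^{n+2}$, so it is neither $\sqrt2E_8$ nor $B$. The coset $\alpha_1+L$ is a $g$-invariant frame coset, so (A) fails. For $n=2$ this is the example of Section 2, where $f=1$ and $[\operatorname{Aut}U:H]=2$.
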